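\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Esf{{\mathsf E}}
\def\Ccal{{\mathcal C}}
\def\Qcal{{\mathcal Q}}
\def\Scal{{\mathcal S}}
\def\hhat{{\hat h}}
\def\Kbar{{\bar K}}
\def\Aut{\mathrm{Aut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Petsche's Equidistribution Inequality]{A Short Proof of Petsche's
Equidistribution Inequality for Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a complete, algebraically closed,
non-archimedean field.  An inequality of Petsche compares the average of a test
function over a finite set of points with its integral against the canonical
measure on the Berkovich space of $E$.  We prove this inequality, with the same
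constants, by one integration by parts.  The error term is an inner product with
an average of truncated N\'eron functions.  That average is itself a test
function, and its own error term is a truncation of the local discrepancy.  The
argument also shows that the inequality is sharp, and it gives Petsche's two
quantitative theorems over function fields with slightly smaller constants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main local inequality}

Fix an elliptic curve $E$ over a complete, algebraically closed field $\KK$ whose
absolute value is non-trivial and non-archimedean, and put $\ell=\log^+|j_E|$.
The Berkovich analytic space $\Esf$ of $E$ retracts onto its skeleton $\Sigma$,
which is a point if $\ell=0$ and a circle of length $\ell$ otherwise.  The
canonical measure $\mu$ is the uniform probability measure on $\Sigma$.  Let
$\lambda$ be the N\'eron local height function.  The local discrepancy of a
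nonempty finite set $Z\subset E(\KK)$, introduced by Baker and Petsche
\cite{BakerPetsche}, is
\begin{equation*}
D(Z)=\frac{1}{|Z|^2}\sum_{\substack{P,Q\in Z\\ P\neq Q}}\lambda(Q-P)
+\frac{\ell}{12|Z|}.
\end{equation*}

For a finite subgraph $\Gamma\supseteq\Sigma$ of $\Esf\setminus E(\KK)$, let
$\ell_0(\Gamma)$ be the largest distance from a point of $\Gamma$ to $\Sigma$.
Let $\Scal_\Gamma(\Esf,\RR)$ be the space of functions which factor through the
retraction onto $\Gamma$ and are absolutely continuous on $\Gamma$, with
square-integrable derivative.  Details are given in \S\ref{Prelim}.  Our purpose
is to give a short proof of the main result of \cite{Petsche} (Theorems 1 and 10
there; we use the numbering of the arXiv version).

\begin{thm}[Petsche]\label{Main}
The union $\Scal(\Esf,\RR)$ of the spaces $\Scal_\Gamma(\Esf,\RR)$ is a dense
subspace of the space $\Ccal(\Esf,\RR)$ of continuous functions.  If
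$F\in\Scal_\Gamma(\Esf,\RR)$ and $Z\subset E(\KK)$ is finite and nonempty, then
\begin{equation*}
\bigg|\frac{1}{|Z|}\sum_{P\in Z}F(P)-\int F\,d\mu\bigg|
\leq\|F'\|_{L^2(\Gamma)}\bigg(D(Z)+\frac{\ell_0(\Gamma)}{|Z|}\bigg)^{1/2}.
\end{equation*}
\end{thm}

The idea is as follows.  Cut off each function $\lambda(\,\cdot-P)$ at the level
$\ell/12+\ell_0(\Gamma)$, and let $U_Z$ be the average of the results over
$P\in Z$.  Integration by parts shows that the error term of $F$ is
$\int F'U_Z'$.  To apply the Cauchy--Schwarz inequality we need $\int(U_Z')^2$,
and we get it by putting $F=U_Z$ in the same identity.  The error term of $U_Z$
is just the double sum in $D(Z)$, truncated and with the diagonal included.

\subsection{Global applications}

Let $E$ now be defined over a global function field $K$.  Write $h$ for the Weil
height, $\hhat$ for the N\'eron--Tate height, and $\hhat(Z)$ for the average of
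$\hhat$ over $Z$.  For each place $v$, fix a $K$-embedding of $\Kbar$ into the
completed algebraic closure $\KK_v$ of $K_v$.  A subscript $v$ marks the local
objects attached to $E/\KK_v$.  The functions $U_Z$ lead directly to the
following two statements, whose remaining terms are defined in \S\ref{Global}.

\begin{thm}\label{SUZ}
Let $Z\subset E(\Kbar)$ be finite, nonempty and $\Aut(\Kbar/K)$-stable.  For
every place $v$ and every $F\in\Scal_\Gamma(\Esf_v,\RR)$,
\begin{equation*}
\bigg|\frac{1}{|Z|}\sum_{P\in Z}F(P)-\int F\,d\mu_v\bigg|
\leq\|F'\|_{L^2(\Gamma)}
\bigg(2\hhat(Z)+\frac{h(j_E)}{12|Z|}+\frac{\ell_0(\Gamma)}{|Z|}\bigg)^{1/2}.
\end{equation*}
\end{thm}

\begin{thm}\label{BIR}
Let $S$ be a finite set of places outside which a given Weierstrass equation for
$E$ has integral coefficients and unit discriminant.  If $Q\in E(\Kbar)$ and
$\hhat(Q)>0$, then the number of torsion points which are $S$-integral with
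respect to $Q$ is at most
\begin{equation*}
\frac{1}{\hhat(Q)^2}\bigg(\frac{h(j_E)}{12}+\sum_{v\in S}m_v(Q)\bigg)^2,
\end{equation*}
where $m_v(Q)$ measures the $v$-adic proximity of the conjugates of $Q$ to the
torsion subgroup.
\end{thm}

These are Theorems 2 and 5 of \cite{Petsche}, with $2\hhat(Z)$ in place of
$4\hhat(Z)$ in the first and $h(j_E)$ in place of $|S|h(j_E)$ in the second.

\subsection{Other work}

Petsche's proof of Theorem \ref{Main} is the only one we know in the literature.
He too writes the error term as an integral $\int F'G$ and applies
Cauchy--Schwarz, and his $G$ is in fact the derivative of $U_Z$ on $\Gamma$.
Most of his work goes into relating $\int G^2$ to $D(Z)$.  He splits $\lambda$
into two kernels on $\Esf\times\Esf$ (\cite{Petsche}, Lemma 6 and Proposition 7).
One kernel is matched with the integral over $\Sigma$ by Fourier series and
Parseval's formula (Lemma 9 there), and the other with the integral over
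$\Gamma\setminus\Sigma$ by measuring pairwise overlaps of segments.  The
substitution $F=U_Z$ removes both computations, and of the splitting only the
short evaluation in Lemma \ref{Key}(a) below remains.  Truncated N\'eron
functions do occur in \cite[\S5.2]{Petsche}, as functions to which the finished
inequality is applied.  Here they are used to prove it.

The principles behind the argument are known.  That a Green's function on a
metrized graph represents evaluation for the Dirichlet form goes back to
Chinburg--Rumely \cite{ChinburgRumely} and Zhang \cite{Zhang}; see also
Baker--Rumely \cite{BakerRumely}.  Baker and Petsche \cite{BakerPetsche} observe
that $\lambda$ is the Green's function of $\mu$.  Expressing a worst-case error
as a double sum of a reproducing kernel is standard in numerical integration
\cite{Hickernell}.  Favre and Rivera-Letelier \cite{FRL} obtain quantitative
equidistribution on $\PP^1$ by regularizing point masses and applying
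Cauchy--Schwarz to an energy pairing.  Thuillier \cite{Thuillier} developed
potential theory on all curves, and Wanner \cite{Wanner} recovered the
equidistribution theorem of \cite{BakerPetsche} from an energy minimization
principle.  Our proof is in this spirit, but it needs no Laplacian, no energy of
measures and no regularization estimate.  It assumes only the standard
description of $\Esf$ and Tate's formulas for $\lambda$, which are also the
starting point of \cite{Petsche}.

In \S\ref{Global}, the idea of bounding a sum of local discrepancies by the
height comes from \cite{BakerPetsche}, and the local expansion of $\hhat(Q)$
comes from Baker--Ih--Rumely \cite{BakerIhRumely}.  Treating the sum of the local
pairings as one inner product follows the approach of Fili \cite{Fili} on
$\PP^1$.

\subsection{Plan of the paper}

Definitions and standard facts are collected in \S\ref{Prelim}, where we also
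check the density assertion.  The inequality of Theorem \ref{Main} is proved, in
a sharper form, in \S\ref{Local}.  Theorems \ref{SUZ} and \ref{BIR} are deduced
in \S\ref{Global}.

\section{Non-archimedean Preliminaries}\label{Prelim}

\subsection{The N\'eron function}

Choose an integral Weierstrass equation for $E$ in coordinates $x,y$: one with
unit discriminant if $\ell=0$, and Tate's equation if $\ell>0$.  In both cases
the discriminant has absolute value $e^{-\ell}$.  If $\ell=0$, put
$\Sigma=\{0\}$ and let $r:E(\KK)\to\Sigma$ be the zero map.  If $\ell>0$, then
$E(\KK)\simeq\KK^\times/q^\ZZ$ with $|q|=e^{-\ell}$; put $\Sigma=\RR/\ell\ZZ$ and
let $r$ be induced by $u\mapsto-\log|u|$.  In both cases $r$ is a homomorphism
whose kernel consists of the points of nonsingular reduction.

Tate's formulas for the N\'eron function are
\begin{align}
\lambda(R)&=\frac{\ell}{12}+\frac12\log^+|x(R)|
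&&\text{if } r(R)=0,\label{Tate1}\\
\lambda(R)&=\frac{\ell}{12}-\frac{s(\ell-s)}{2\ell}
&&\text{if } r(R)=s \text{ with } 0<s<\ell.\label{Tate2}
\end{align}
See \cite[Theorems VI.4.1 and VI.4.2]{SilvermanII}, whose proofs are valid over
$\KK$; in \cite[\S3.2]{BakerPetsche} these formulas serve as the definition of
$\lambda$.  We set $\lambda(O)=|x(O)|=+\infty$.

\subsection{The space $\Esf$}

We recall the description of $\Esf$; see \cite[Ch.~4]{Berkovich} and \cite{BPR}.
The kernel of reduction is $B^\circ=\{R\in E(\KK) : |x(R)|>1\}$.  The parameter
$z=-x/y$ identifies it with the open unit disc, and $|x|=|z|^{-2}$ on $B^\circ$
because $|y|^2=|x|^3$ there.  The space $\Esf$ consists of $\Sigma$ together
with one open Berkovich unit disc for each coset $P+B^\circ$.  This disc has
coordinate $z(\,\cdot-P)$ and is attached to $\Sigma$ at $r(P)$.  Any point $P$
of the coset may be used as the centre, since analytic automorphisms of the open
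unit disc are isometries.

For $P\in E(\KK)$ put $P_0=r(P)$, and for $t>0$ let $P_t\in\Esf$ be the point
given by the closed disc $|z(\,\cdot-P)|\leq e^{-t}$ in $P+B^\circ$.  Then
$t\mapsto P_t$ parametrizes the path from $\Sigma$ to $P$ by arc length.  For
$t>0$ we have $Q_t=P_t$ exactly when $Q$ lies in this closed disc.  Hence,
whenever $r(Q)=r(P)$,
\begin{equation}\label{Branch}
Q_t=P_t\quad\Longleftrightarrow\quad t\leq\tfrac12\log^+|x(Q-P)|.
\end{equation}

By a {\em subgraph} we mean the union $\Gamma$ of $\Sigma$ and the paths joining
it to finitely many points of $\Esf\setminus E(\KK)$.  This is a finite metrized
graph.  The retraction $r_\Gamma:\Esf\to\Gamma$ sends a point to the first point
of $\Gamma$ on its path to $\Sigma$.  The sets $r_\Gamma^{-1}(V)$, with $\Gamma$
a subgraph and $V$ open in $\Gamma$, form a base for the topology of $\Esf$,
which is compact and Hausdorff.

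\subsection{The space of test functions}\label{Test}

A function $F:\Esf\to\RR$ belongs to $\Scal_\Gamma(\Esf,\RR)$ if
$F=F\circ r_\Gamma$, if $F$ is absolutely continuous on each closed edge of
$\Gamma$, and if $F'\in L^2(\Gamma)$.  Derivatives are taken with respect to arc
length, in the positive direction on $\RR/\ell\ZZ$ and away from $\Sigma$
elsewhere.

The definition in \cite[\S3.2]{Petsche} asks for continuity and differentiability
almost everywhere instead of absolute continuity.  The proof there uses the
fundamental theorem of calculus, so absolute continuity is implicit, and it
cannot be dropped.  Indeed, if $F$ is zero on $\Sigma$ and is the Cantor function
along the segment from $P_0$ to $P_1$, then $F'=0$ almost everywhere, while the
error term for $Z=\{P\}$ is $1$.

If $\Gamma$ is enlarged, $F$ remains a test function, with derivative zero on the
added edges.  So $\Scal(\Esf,\RR)$ is an algebra of continuous functions, and
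\begin{equation*}
\langle F,G\rangle=\int_\Gamma F'G'\qquad(F,G\in\Scal_\Gamma(\Esf,\RR))
\end{equation*}
is a positive semidefinite bilinear form on it, independent of the choice of
$\Gamma$.  Two distinct points of $\Esf$ have distinct images under some
$r_\Gamma$, and the distance in $\Gamma$ from one of these images gives a test
function which separates them.  Since $\Scal(\Esf,\RR)$ also contains the
constants, it is dense in $\Ccal(\Esf,\RR)$ by the Stone--Weierstrass theorem.

\section{The Main Local Inequality}\label{Local}

\subsection{Truncated N\'eron functions}

Fix $m\geq0$, and let $\Scal_m$ be the union of the spaces
$\Scal_\Gamma(\Esf,\RR)$ with $\ell_0(\Gamma)\leq m$.  It is a vector space,
since the condition on $\Gamma$ is preserved by finite unions.  For
$P\in E(\KK)$, define a function $g_P$ on the subgraph
$\Gamma_P=\Sigma\cup\{P_t : 0\leq t\leq m\}$ by
\begin{align*}
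g_P(P_t)&=\frac{\ell}{12}+t&&(0\leq t\leq m),\\
g_P(P_0+s)&=\frac{\ell}{12}-\frac{s(\ell-s)}{2\ell}&&(0<s<\ell),
\end{align*}
and extend it to $\Esf$ through the retraction onto $\Gamma_P$.  It is continuous
and piecewise polynomial on $\Gamma_P$, so $g_P\in\Scal_m$.

\begin{lem}\label{Key}
For all $P,Q\in E(\KK)$ and all $F\in\Scal_m$,
\begin{enumerate}
\item[(a)] $g_P(Q)=\min\{\lambda(Q-P),\,\ell/12+m\}$;
\item[(b)] $\int g_P\,d\mu=0$;
\item[(c)] $\langle F,g_P\rangle=F(P)-\int F\,d\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $r(Q-P)=0$, then by \eqref{Branch} the point $Q$ retracts to $P_t$ with
$t=\min\{\frac12\log^+|x(Q-P)|,\,m\}$, and \eqref{Tate1} gives the claim.  If
$r(Q-P)=s$ with $0<s<\ell$, then $Q$ retracts to $P_0+s$, and \eqref{Tate2} gives
$g_P(Q)=\lambda(Q-P)<\ell/12$.

(b) For $\ell=0$ this says $g_P(P_0)=0$.  For $\ell>0$ it follows from
$\int_0^\ell s(\ell-s)\,ds=\ell^3/6$.

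(c) As $g_P'$ vanishes off $\Gamma_P$, we integrate $F'g_P'$ over the segment
from $P_0$ to $P_m$ and over $\Sigma$.  On the segment $g_P'=1$, so it
contributes $F(P_m)-F(P_0)$.  Here $F(P_m)=F(P)$, because $F$ factors through a
subgraph containing no $P_t$ with $t>m$.  It remains to see that $\Sigma$
contributes $F(P_0)-\int F\,d\mu$.  If $\ell=0$, both quantities are zero.  If
$\ell>0$, put $f(s)=F(P_0+s)$ and integrate by parts:
\begin{align*}
\int_0^\ell\Big(\frac{s}{\ell}-\frac12\Big)f'(s)\,ds
&=\frac{f(\ell)+f(0)}{2}-\frac1\ell\int_0^\ell f(s)\,ds\\
&=F(P_0)-\int F\,d\mu.\qedhere
\end{align*}
\end{proof}

\subsection{The proof of Theorem \ref{Main}}

For a nonempty finite set $Z\subset E(\KK)$, put
\begin{equation*}
U_Z=\frac{1}{|Z|}\sum_{P\in Z}g_P,\qquad
D_m(Z)=\frac{1}{|Z|^2}\sum_{P,Q\in Z}
\min\Big\{\lambda(Q-P),\,\frac{\ell}{12}+m\Big\}.
\end{equation*}

\begin{thm}\label{Sharp}
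We have $D_m(Z)=\langle U_Z,U_Z\rangle\geq0$, and every $F\in\Scal_m$ satisfies
\begin{equation*}
\bigg|\frac{1}{|Z|}\sum_{P\in Z}F(P)-\int F\,d\mu\bigg|
\leq\langle F,F\rangle^{1/2}D_m(Z)^{1/2},
\end{equation*}
with equality for $F=U_Z$.
\end{thm}

\begin{proof}
Averaging Lemma \ref{Key}(c) over $Z$ gives
\begin{equation}\label{Identity}
\frac{1}{|Z|}\sum_{Q\in Z}F(Q)-\int F\,d\mu=\langle F,U_Z\rangle
\qquad(F\in\Scal_m).
\end{equation}
Since $U_Z\in\Scal_m$, we may take $F=U_Z$.  The left side is then $D_m(Z)$ by
Lemma \ref{Key}(a) and (b), so $\langle U_Z,U_Z\rangle=D_m(Z)$.  Now apply
Cauchy--Schwarz to the right side of \eqref{Identity}.
\end{proof}

In the sum defining $D_m(Z)$, the $|Z|$ diagonal terms equal $\ell/12+m$, and
every other term is at most $\lambda(Q-P)$.  Thus
\begin{equation}\label{Compare}
D_m(Z)\leq D(Z)+\frac{m}{|Z|},
\end{equation}
and Theorem \ref{Sharp} with $m=\ell_0(\Gamma)$ completes the proof of Theorem
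\ref{Main}.\qed

\medskip

For a given $Z$, equality holds in \eqref{Compare} once $m$ is large.  Theorem
\ref{Main} is then an equality for the nonconstant function $F=U_Z$ and the
subgraph $\Gamma=\bigcup_{P\in Z}\Gamma_P$.

\section{Global Applications}\label{Global}

\subsection{Global function fields and heights}

As in \cite[\S4.1]{Petsche}, a global function field is a field $K$ with a set of
inequivalent nontrivial discrete valuations, called places, subject to three
conditions.  Each $a\in K^\times$ is a unit at all but finitely many places;
$\sum_v v(a)=0$; and $\sum_{w|v}[L_w:K_v]=[L:K]$ for every finite extension $L/K$
and every place $v$.  We put $|\cdot|_v=e^{-v(\cdot)}$, so that
$h(j_E)=\sum_v\ell_v$.  Below, {\em stable} means stable under $\Aut(\Kbar/K)$.

The height $\hhat$ is a positive semidefinite quadratic form on $E(\Kbar)$.  It
is invariant under $\Aut(\Kbar/K)$ and under translation by torsion points.  For
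$R\in E(L)\setminus\{O\}$ it has the decomposition
\begin{equation*}
\hhat(R)=\sum_v\sum_{w|v}\frac{[L_w:K_v]}{[L:K]}\lambda_w(R),
\end{equation*}
with finitely many nonzero terms; the proof in \cite[\S VI.2]{SilvermanII}
applies to $K$.  It follows that every finite stable multiset $W$ of nonzero
points satisfies
\begin{equation}\label{Decomp}
\sum_{R\in W}\hhat(R)=\sum_v\sum_{R\in W}\lambda_v(R).
\end{equation}
Indeed, take $L/K$ normal with $W\subset E(L)$.  The places $w|v$ are conjugate
under $\Aut(L/K)$, so $\sum_{R\in W}\lambda_w(R)$ is the same for all of them,
and their weights add up to $1$.

\subsection{The global pairing}

Choose real numbers $m_v\geq0$, almost all zero, and put
\begin{equation*}
c_v=\frac{\ell_v}{12}+m_v,\qquad
C=\sum_v c_v=\frac{h(j_E)}{12}+\sum_v m_v.
\end{equation*}
For a nonempty finite set $X\subset E(\Kbar)$, let $U_{X,v}$ be the function
$U_X$ on $\Esf_v$ formed with $m=m_v$.  It vanishes when $c_v=0$, hence for
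almost all $v$.  Define $[X,Y]=\sum_v\langle U_{X,v},U_{Y,v}\rangle$.  Lemma
\ref{Key} gives $\langle g_P,g_R\rangle=g_P(R)$, and so
\begin{equation}\label{Pairing}
[X,Y]=\frac{1}{|X||Y|}\sum_v\sum_{P\in X}\sum_{R\in Y}
\min\{\lambda_v(R-P),\,c_v\}\leq C.
\end{equation}
If $Z$ is stable, we separate the diagonal terms and apply \eqref{Decomp} to the
others.  This yields
\begin{equation}\label{Energy}
[Z,Z]\leq\frac{1}{|Z|^2}\sum_{P,R\in Z}\hhat(R-P)+\frac{C}{|Z|}
\leq2\hhat(Z)+\frac{C}{|Z|},
\end{equation}
because the double sum of heights equals
$2|Z|^2\hhat(Z)-2\hhat(\sum_{P\in Z}P)$.

\begin{proof}[Proof of Theorem \ref{SUZ}]
Take $m_v=\ell_0(\Gamma)$ at the given place and zero at all others.  Every local
term of $[Z,Z]$ is nonnegative, so $\langle U_{Z,v},U_{Z,v}\rangle\leq[Z,Z]$.
Combine this with \eqref{Energy} and Theorem \ref{Sharp}.
\end{proof}

\subsection{$S$-integral torsion points}

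A point $P\in E(\Kbar)$ is $S$-integral with respect to $Q$ if no conjugate of
$P$ has the same reduction as a conjugate of $Q$ at any place $v\notin S$.  Let
$m_v(Q)$ be the supremum of $\max\{0,\lambda_v(R-P)-\ell_v/12\}$ over all
conjugates $R$ of $Q$ and all torsion points $P$.  By \eqref{Tate1} and
\eqref{Tate2}, this is the quantity defined in \cite[\S5.1]{Petsche}.  It is
shown there to be finite for nontorsion $Q$.  We may assume this in any case,
since otherwise the bound is trivial.

\begin{proof}[Proof of Theorem \ref{BIR}]
Take $m_v=m_v(Q)$ for $v\in S$ and $m_v=0$ otherwise.  The torsion points being
counted form a union of finite orbits, so it suffices to bound the size of a
nonempty finite stable set $Z$ of them.  Let $\Qcal$ be the set of conjugates of
$Q$, and let $P\in Z$ and $R\in\Qcal$.  For $v\in S$ we have
$\lambda_v(R-P)\leq c_v$ by the choice of $m_v$.  For $v\notin S$ we have
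$\lambda_v(R-P)=0=c_v$ by integrality and \eqref{Tate1}.  Thus no term of
$[Z,\Qcal]$ is truncated.  Since $\hhat(R-P)=\hhat(Q)$, it follows from
\eqref{Decomp} that $[Z,\Qcal]=\hhat(Q)$.  Finally $\hhat(Z)=0$, so
Cauchy--Schwarz, \eqref{Pairing} and \eqref{Energy} give
\begin{equation*}
\hhat(Q)^2\leq[Z,Z]\,[\Qcal,\Qcal]\leq\frac{C^2}{|Z|}.\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BakerIhRumely}
M. Baker, S. Ih and R. Rumely, \emph{A finiteness property of torsion points},
Algebra Number Theory \textbf{2} (2008), 217--248.

\bibitem{BPR}
M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of nonarchimedean
analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121; arXiv:1404.0279.

\bibitem{BakerPetsche}
M. Baker and C. Petsche, \emph{Global discrepancy and small points on elliptic
curves}, Int. Math. Res. Not. (2005), no.~61, 3791--3834; arXiv:math/0507228.

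\bibitem{BakerRumely}
M. Baker and R. Rumely, \emph{Harmonic analysis on metrized graphs}, Canad. J.
Math. \textbf{59} (2007), 225--275.

\bibitem{Berkovich}
V. G. Berkovich, \emph{Spectral Theory and Analytic Geometry over
Non-Archimedean Fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc.,
1990.

\bibitem{ChinburgRumely}
T. Chinburg and R. Rumely, \emph{The capacity pairing}, J. Reine Angew. Math.
\textbf{434} (1993), 1--44.

\bibitem{FRL}
C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points
de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006),
311--361.

\bibitem{Fili}
P. Fili, \emph{A metric of mutual energy and unlikely intersections for dynamical
systems}, preprint, 2017.

\bibitem{Hickernell}
F. J. Hickernell, \emph{A generalized discrepancy and quadrature error bound},
Math. Comp. \textbf{67} (1998), 299--322.

\bibitem{Petsche}
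C. Petsche, \emph{Nonarchimedean equidistribution on elliptic curves with global
applications}, Pacific J. Math. \textbf{242} (2009), 345--375; arXiv:0710.3957.

\bibitem{SilvermanII}
J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves},
Grad. Texts in Math. \textbf{151}, Springer, 1994.

\bibitem{Thuillier}
A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie
analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov},
thesis, Universit\'e de Rennes 1, 2005.

\bibitem{Wanner}
V. Wanner, \emph{Energy Minimization Principle for non-archimedean curves},
J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 1--39.

\bibitem{Zhang}
S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112}
(1993), 171--193.

\end{thebibliography}

\end{document}
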